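\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\vto}{\stackrel{v}{\rightharpoonup}}
\newcommand{\ul}[1]{\|#1\|_{\mathrm{ul}}}

\begin{document}

\title{A short derivation of the boundary-layer energy of repelling particles at a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When many repelling particles on a half-line are pressed against its endpoint, they form a boundary layer. Van Meurs described this layer by a first-order $\Gamma$-limit. We give a short, self-contained proof of his theorem. By a formula of P\'olya, the interaction energy is an integral, over all intervals, of a quadratic expression in the number of particles in the interval. Compactness and both $\Gamma$-convergence inequalities then follow from elementary estimates on a single interval, with no regularization of the potential. The proof also shows that the limit needs one extra term in the degenerate case where the confining potential pulls the particles away from the barrier.
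\end{abstract}

\noindent keywords: discrete-to-continuum; boundary layers; $\Gamma$-convergence; P\'olya's formula.

\noindent\textbf{MSC}: 49J45, 74Q05, 82C22.

\section{Introduction}

The continuum limit of an interacting particle system gives the density in the bulk, but it misses structures formed by a vanishing fraction of the particles. One such structure is the boundary layer in a pile-up of dislocation walls at an obstacle. The bulk limit of this system was found in \cite{GPPS}. The boundary-layer energy was derived in \cite{GMPS} from a continuum version of the model, and in \cite{vM} from the particle system itself. Related bounds on the difference between discrete and continuum energies are given in \cite{KvM,vMT}. The purpose of this paper is to simplify the proof of the main theorem of \cite{vM}.

\paragraph{The setting of \cite{vM}}
Let $\Omega=[0,\infty)$ and $\Omega_n=\{\bx\in\R^{n+1}: 0=x_0<x_1<\dots<x_n\}$. Given an interaction potential $V$, a confining potential $U$ (see Section \ref{s:UV}) and parameters $\gamma_n\to\infty$, the particle energy and its continuum analogue are
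\begin{align*}
E_n(\bx)&=\frac{\gamma_n}{n^2}\sum_{0\le j<i\le n}V\big(\gamma_n(x_i-x_j)\big)+\frac1n\sum_{i=0}^nU(x_i),\\
E^{\gamma_n}(\rho)&=\frac{\gamma_n}2\iint_{\Omega^2} V\big(\gamma_n(x-y)\big)\rho(x)\rho(y)\,dx\,dy+\int_\Omega U\rho .
\end{align*}
The bulk density is $\rho_*=[C_U-U]^+$, where $C_U>0$ is fixed by $\int_\Omega\rho_*=1$. To see the boundary layer, one stretches space by $\gamma_n$ and subtracts the bulk. With
\[
h_n:=\frac{\gamma_n}n,\qquad \rho_n(x):=\rho_*(x/\gamma_n),\qquad y_i:=\gamma_nx_i,
\]
a configuration $\bx\in\Omega_n$ is encoded by the signed measure
\begin{equation}\label{nun}
\nu_n=\nu_n^+-\rho_n,\qquad \nu_n^+=h_n\sum_{i=0}^n\delta_{y_i}.
\end{equation}
The set of these measures is $\cA_n$, and the discrete boundary-layer energy is
\[
F_n(\nu_n):=\gamma_n\big(E_n(\bx)-E^{\gamma_n}(\rho_*)\big).
\]
Put $r:=\rho_*(0)$ and $g(x):=\int_x^\infty V$. The continuum boundary-layer energy of \cite{GMPS,vM} is
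\begin{equation}\label{F}
F(\nu):=\frac12\|T\nu\|_2^2-r\int_\Omega g\,d\nu
\end{equation}
on the set
\[
\cA:=\Big\{\nu\in\cM(\Omega): \nu^-\le r\cL,\ \sup_{x\ge0}\nu^+([x,x+1])<\infty\Big\}.
\]
Here $\cL$ is the Lebesgue measure on $\Omega$, and $T$ is the Fourier multiplier with symbol $\widehat V^{1/2}$; see Section \ref{s:F}. We write $\nu_n\vto\nu$ for vague convergence, i.e.\ convergence against all functions in $C_c(\Omega)$.

\paragraph{The first-order $\Gamma$-convergence result}
Set
\[
\kappa:=[U(0)-C_U]^+,\qquad F^\kappa(\nu):=F(\nu)+\kappa\,\nu^+(\Omega),
\]
with $0\cdot\infty=0$. Note that $\kappa r=0$. In particular, $F^\kappa=F$ whenever the bulk density is positive at the barrier.

\begin{thm}\label{t}
Let $U$ and $V$ satisfy Assumptions \ref{a:U} and \ref{a:V}, and suppose that
\begin{equation}\label{eps}
\gamma_n\to\infty\qquad\text{and}\qquad \e_n:=\gamma_n\int_0^{\gamma_n/n}V\to0 .
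\end{equation}
Then:
\begin{enumerate}[label=(\roman*)]
\item every sequence $\nu_n\in\cA_n$ with $\sup_nF_n(\nu_n)<\infty$ has a subsequence which converges vaguely to an element of $\cA$;
\item if $\nu_n\in\cA_n$ and $\nu_n\vto\nu\in\cA$, then $\liminf_nF_n(\nu_n)\ge F^\kappa(\nu)$;
\item for each $\nu\in\cA$ there are $\nu_n\in\cA_n$ with $\nu_n\vto\nu$ and $\limsup_nF_n(\nu_n)\le F^\kappa(\nu)$.
\end{enumerate}
\end{thm}

Condition \eqref{eps} covers both regimes of \cite[Thm.\ 1.1]{vM}. If $V(x)\le C|x|^{-a}$ near $0$ with $0<a<1$, then $\e_n\le C'\gamma_n^{2-a}/n^{1-a}$, which vanishes for $1\ll\gamma_n\ll n^{(1-a)/(2-a)}$. If $V(x)\le-C\log|x|$ near $0$, then $\e_n\le C'\gamma_n^2(\log n)/n$, which vanishes for $1\ll\gamma_n\ll\sqrt{n/\log n}$. Our assumptions on $U$ and $V$ are weaker than those of \cite{vM}. So for $\kappa=0$, Theorem \ref{t} contains the whole of \cite[Thm.\ 1.1]{vM}.

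For $\kappa>0$ it contains the compactness statement and the liminf inequality of that theorem, since $F^\kappa\ge F$. The limsup inequality with $F$ in place of $F^\kappa$, as stated in the arXiv version of May 2021, is false in this case. For example, $U(x)=(x-2)^2$ is admissible there and has $C_U=(3/4)^{2/3}$, so that $\kappa>3$. The density $\nu=\mathbf 1_{[0,1]}$ lies in $\cA$ and has $F(\nu)<\infty$, yet by (ii) every sequence converging to it has $\liminf_n F_n(\nu_n)\ge F(\nu)+\kappa$. The step of \cite[Sec.\ 6.3]{vM} which fails is the claim that the particles of the recovery sequence lie in $\supp\rho_n$. The conclusions of \cite{vM} on minimizers are not affected: if $\kappa>0$, then both $F$ and $F^\kappa$ are minimized by $\nu=0$.

\paragraph{Discussion}
The only earlier proof known to us is that of \cite{vM}. For the lower bound it replaces $V$ by a regularization $V^\beta$, following \cite{KvM}, and compares the convolutional square roots of $V^\beta$ and $V$ in weighted Sobolev spaces. For the upper bound it invokes a density theorem from \cite{GMPS}, splits the interaction into six parts, and distinguishes three cases according to $r$ and the sign of $\int\nu$.

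We use instead that the convexity of $V$ provides a measure $\Lambda\ge0$ on the set of intervals $I$, in terms of which the interaction part of $F_n(\nu_n)$ equals
\[
\frac12\int\big(\nu_n(I)^2-h_n\nu_n^+(I)\big)\,d\Lambda(I).
\]
The negative part of the integrand has integral $O(\e_n)$, because the number of particles in $I$ is an integer. The liminf inequality is then Fatou's lemma. The limsup inequality holds because particles placed at the quantiles of a density reproduce its mass in every interval up to one particle. The same intervals give the density theorem. All remaining estimates on linear terms come from one convergence in $W^{1,1}(\Omega)$. The Fourier transform enters once, to identify our limit with \eqref{F}. No result of \cite{GMPS,KvM,vM} is used.

The formula behind $\Lambda$ is due to P\'olya \cite{Polya}. Its use for many-body energies is also classical; see \cite{FdlL} for the Coulomb potential, \cite{HS01} for one dimension, and \cite{HS02} for general radial potentials. A related decomposition over scales is applied to Riesz gases in \cite{HRS}. From \cite{GMPS,vM} we keep the expansion of $F_n$ around $\rho_n$, the constant extension of $\rho_*$ to the left, the uniformly local bound on the mass, the reduction to compactly supported densities, and the placement of particles at quantiles.

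\paragraph{Organization of the paper}
Section \ref{s:not} fixes notation. Section \ref{s:UV} lists the assumptions and constructs $\Lambda$. In Section \ref{s:Fn} we express $F_n$ by means of $\Lambda$. Section \ref{s:func} does the same for $F$ and derives the a priori bounds. Theorem \ref{t} is proved in Section \ref{s:pf}.

\section{Notation}\label{s:not}

\begin{tabular}{lll}
$\cM(\Omega)$ & signed Radon measures on $\Omega$ & \\
$\ul\nu$ & $\sup_{x\in\R}|\nu|([x,x+1])$ & \\
$\widehat f$, $\cF f$ & $\int_\R f(x)e^{-2\pi ix\omega}\,dx$ & \\
$\|\cdot\|_p$ & norm of $L^p(\R)$ & \\
$I$, $|I|$ & an interval $(s-t,s]$ and its length $t$ & \\
$m$, $\Lambda$ & measures on lengths and on intervals & Lem.\ \ref{l:Polya}\\
$q_n$, $\ell_n$, $W_n$ & the integrands in $F_n$ & \eqref{qn}, \eqref{Fn}\\
$Q$ & continuum interaction energy & \eqref{Q}
\end{tabular}

\medskip
Measures on $\Omega$ are extended to $\R$ by zero, and so are the densities $\rho_*$ and $\rho_n$. We identify a density $f$ with its measure, so that $f(I)=\int_If$. Condition \eqref{eps} forces $h_n\to0$, and we always take $n$ so large that $h_n\le1\le\gamma_n$. The constants $c,C,C'>0$ do not depend on $n$, $\nu_n$ or $I$.

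\section{The potentials $U$ and $V$}\label{s:UV}

\begin{ass}\label{a:U}
$U\in C^1(\Omega)$, $\min_\Omega U=0$, and $U(x)\to\infty$ as $x\to\infty$.
\end{ass}

Consequently $\rho_*$ is Lipschitz on $\Omega$, has compact support, and satisfies $0\le\rho_*\le C_U$.

\begin{ass}\label{a:V}
The function $V:\R\setminus\{0\}\to\R$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item (Shape). $V$ is even, convex on $(0,\infty)$, and $V(x)\to\infty$ as $x\to0$;
\item (Integrability). $\|V\|_1=1$ and $\int_\R|xV(x)|\,dx<\infty$;
\item (Regularity). $\sqrt v\in W^{1,\infty}(\R)$, where $v:=\widehat V$.
\end{enumerate}
\end{ass}

In \cite{vM} it is assumed in addition that $\supp\rho_*$ is a finite union of intervals, that $V$ is $\lambda$-convex near $0$ and belongs to $W^{2,1}_{\loc}(0,\infty)$, and that $\sqrt v\in W^{2,\infty}(\R)$. We need (iii) only to make sense of $T\nu$.

Since $V$ is convex and integrable on $(0,\infty)$, it is nonnegative and non-increasing there, and $V$ and $V'$ vanish at infinity. Let $m:=V''$, a nonnegative Radon measure on $(0,\infty)$. Integrating twice gives P\'olya's formula
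\begin{equation}\label{Polya}
V(x)=\int_0^\infty[t-|x|]^+\,dm(t)\qquad(x\ne0).
\end{equation}
We identify the interval $I=(s-t,s]$ with the point $(s,t)\in\R\times(0,\infty)$, and define the translation invariant measure
\[
d\Lambda(I):=ds\,dm(t).
\]

\begin{lem}\label{l:Polya}
The measures $m$ and $\Lambda$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $V(x-y)=\Lambda(\{I: x,y\in I\})$ for all $x\ne y$.
\item $\int_0^\infty t^2\,dm(t)=1$, and $m((0,\delta))>0$ for every $\delta>0$.
\item For every finite measure $\sigma\ge0$ on $\R$ and every $h>0$,
\[
\int\sigma(I)\min\{h,|I|\}\,d\Lambda(I)\le2\sigma(\R)\int_0^hV.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The set of $s$ for which $x,y\in(s-t,s]$ has length $[t-|x-y|]^+$, so (i) is \eqref{Polya}. The first claim in (ii) follows by integrating \eqref{Polya} over $\R$. If $m$ vanished on $(0,\delta)$, then $V$ would be affine there, and hence bounded near $0$. For (iii), use $\int_\R\sigma((s-t,s])\,ds=t\sigma(\R)$, the inequality
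\[
t\min\{h,t\}\le2\int_0^h[t-x]^+\,dx,
\]
and \eqref{Polya}.
\end{proof}

\section{Explicit expression of $F_n(\nu_n)$}\label{s:Fn}

Let $\nu_n\in\cA_n$, and let $\Delta\subset\R^2$ be the diagonal. Changing variables and expanding $\nu_n^+=\rho_n+\nu_n$, we find
\[
F_n(\nu_n)=\frac12\iint_{\Delta^c}V(x-y)\,d\nu_n(x)\,d\nu_n(y)+\int_\Omega\big(V*\rho_n+U(\cdot/\gamma_n)\big)\,d\nu_n .
\]
The double integral converges absolutely, since the $y_i$ are distinct and $V*\rho_n$ is bounded. By Lemma \ref{l:Polya}(i) and Fubini's theorem it equals $\int q_n\,d\Lambda$, where
\begin{equation}\label{qn}
q_n(I):=(\nu_n\otimes\nu_n)(I^2\setminus\Delta)=\nu_n(I)^2-h_n\nu_n^+(I).
\end{equation}
For the linear term we define on $\Omega$ the functions
\[
\ell_n:=V*\rho_n-\rho_n,\qquad W_n:=[U(\cdot/\gamma_n)-C_U]^+ .
\]
Then $U(\cdot/\gamma_n)=C_U-\rho_n+W_n$. Since $W_n\rho_n=0$ and $\nu_n(\Omega)=h_n$, we arrive at
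\begin{equation}\label{Fn}
F_n(\nu_n)=\frac12\int q_n\,d\Lambda+\int_\Omega\ell_n\,d\nu_n+\int_\Omega W_n\,d\nu_n^++C_Uh_n .
\end{equation}
The last two terms are nonnegative. Observe also that $\rho_n\to r$ and $W_n\to\kappa$ locally uniformly on $\Omega$.

\section{Functional setting and preliminaries}\label{s:func}

\subsection{The limit energy $F$}\label{s:F}

Every $\nu\in\cA$ has $\ul\nu<\infty$. Such measures act on $W^{1,1}(\Omega)$, whose elements we take to be continuous.

\begin{lem}\label{l:pair}
For $\nu\in\cM(\Omega)$ and $u\in W^{1,1}(\Omega)$ we have $\int_\Omega|u|\,d|\nu|\le\|u\|_{W^{1,1}(\Omega)}\ul\nu$. If $\nu_n\vto\nu\in\cA$, $\sup_n\ul{\nu_n}<\infty$ and $u_n\to u$ in $W^{1,1}(\Omega)$, then $\int_\Omega u_n\,d\nu_n\to\int_\Omega u\,d\nu$.
\end{lem}

\begin{proof}
For the estimate, sum the inequality $\max_{[k,k+1]}|u|\le\int_k^{k+1}(|u|+|u'|)$ over $k\ge0$. By this estimate and density, it suffices to check the convergence when $u_n=u$ has compact support. In that case it holds by definition.
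\end{proof}

Since $g'=-V$ and $\int_\Omega g=\int_\Omega xV(x)\,dx$, we have $g\in W^{1,1}(\Omega)$. Hence the linear term in \eqref{F} is finite on $\cA$.

Next we define $T\nu$. Let $Y$ be the space of $u\in H^1(\R;\C)$ with finite norm
\[
\|(1+|x|)u\|_2+\|(1+|x|)u'\|_2 .
\]
Cutting off and mollifying shows that $C_c^\infty(\R)$ is dense in $Y$. The Fourier transform is an isomorphism of $Y$, and multiplication by a function in $W^{1,\infty}(\R)$ is bounded on $Y$. Thus $Tu:=\cF^{-1}(\sqrt v\,\widehat u)$ is a bounded operator on $Y$. By the Cauchy--Schwarz inequality $Y$ embeds in $W^{1,1}(\R)$, so $\cA\subset Y'$ by Lemma \ref{l:pair}. As in \cite{GMPS,vM}, $T\nu$ is the distribution $u\mapsto\int Tu\,d\nu$, and $\|T\nu\|_2=\infty$ if this distribution is not in $L^2(\R)$.

We will work instead with
\begin{equation}\label{Q}
Q(\nu):=\int\nu(I)^2\,d\Lambda(I)=\int_0^\infty\|S_t\nu\|_2^2\,dm(t),\qquad S_t\nu(s):=\nu((s-t,s]).
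\end{equation}
The square root of $Q$ satisfies the triangle inequality. For $f\in L^2(\R)$ we have $\|S_tf\|_2\le t\|f\|_2$, and so Lemma \ref{l:Polya}(ii) gives $Q(f)\le\|f\|_2^2$. In particular, $Q$ is continuous on $L^2(\R)$.

\begin{lem}\label{l:QT}
For all $\nu\in\cA$ we have $\|T\nu\|_2^2=Q(\nu)$ in $[0,\infty]$.
\end{lem}

\begin{proof}
Let $p_t:=\cF\mathbf 1_{[0,t)}\in W^{1,\infty}(\R)$; it has no zeros in $(-1/t,1/t)$. Transforming \eqref{Polya} gives $v=\int_0^\infty|p_t|^2\,dm(t)$, and thus $v>0$ everywhere by Lemma \ref{l:Polya}(ii). In $Y'$, where the Fourier transform and products are defined by duality, we have
\[
\cF(T\nu)=\sqrt v\,\widehat\nu,\qquad\cF(S_t\nu)=p_t\,\widehat\nu .
\]
We may assume that one of $\|T\nu\|_2$ and $Q(\nu)$ is finite, and we claim that then $\widehat\nu\in L^2_{\loc}(\R)$. If $p\in W^{1,\infty}(\R)$ and $p\widehat\nu\in L^2(\R)$, then $\widehat\nu$ is locally in $L^2$ on $\{p\ne0\}$, because $\langle\widehat\nu,u\rangle=\langle p\widehat\nu,u/p\rangle$ for $u\in C_c^\infty(\{p\neq0\})$. If $\|T\nu\|_2<\infty$, apply this with $p=\sqrt v$. If $Q(\nu)<\infty$, then $S_t\nu\in L^2(\R)$ along a sequence $t\to0$ by Lemma \ref{l:Polya}(ii), and we apply it with $p=p_t$. This proves the claim.

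The products above are therefore pointwise products, and the theorems of Plancherel and Tonelli yield
\[
\|T\nu\|_2^2=\int_\R v|\widehat\nu|^2=\int_0^\infty\!\!\int_\R|p_t\widehat\nu|^2\,d\omega\,dm(t)=Q(\nu).\qedhere
\]
\end{proof}

The functions $S_t\nu$ also supply the approximation that we need for the limsup inequality.

\begin{lem}\label{l:dense}
For every $\nu\in\cA$ there are bounded, compactly supported densities $\varphi_k\ge-r$ on $\Omega$ such that $\varphi_k\vto\nu$ and $\limsup_kF^\kappa(\varphi_k)\le F^\kappa(\nu)$.
\end{lem}

\begin{proof}
Take $t_k\to0$ and $M_k\to\infty$, and set
\[
w_k:=t_k^{-1}S_{t_k}\nu,\qquad \varphi_k:=w_k\mathbf 1_{[0,M_k]}.
\]
The bounded function $w_k$ is the average of the translates of $\nu$ by $z\in[0,t_k)$. Hence it vanishes outside $\Omega$, and it satisfies $w_k\ge-r$, $\ul{w_k}\le\ul\nu$ and $w_k\vto\nu$. The densities $\varphi_k$ inherit these properties. This settles the case $Q(\nu)=\infty$.

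If $Q(\nu)<\infty$, then Lemma \ref{l:Polya}(ii) allows us to choose $t_k$ with $w_k\in L^2(\R)$. We then take $M_k$ so large that $\|w_k-\varphi_k\|_2\to0$. Jensen's inequality and the translation invariance of $\Lambda$ give $Q(w_k)\le Q(\nu)$, and so $\limsup_kQ(\varphi_k)\le Q(\nu)$. By Lemma \ref{l:pair}, $\int_\Omega g\varphi_k\to\int_\Omega g\,d\nu$. Finally, $\int_\Omega\varphi_k^+\le\int_\Omega w_k^+\le\nu^+(\Omega)$. We conclude by Lemma \ref{l:QT}.
\end{proof}

\subsection{A priori bounds on $\nu_n$}

We first estimate the negative and positive parts of $q_n$.

\begin{lem}\label{l:q}
For all $\nu_n\in\cA_n$,
\[
\int q_n^-\,d\Lambda\le C\e_n\qquad\text{and}\qquad\ul{\nu_n}^2\le C\Big(1+\int q_n^+\,d\Lambda\Big).
\]
\end{lem}

\begin{proof}
Write $P:=\nu_n^+(I)$ and $R:=\rho_n(I)\le C_U|I|$. Then
\[
q_n(I)=(P-R)^2-h_nP=P(P-h_n)-2PR+R^2 .
\]
The first expression is at least $-h_nP$. The second is at least $-2PR$, because $P$ is an integer multiple of $h_n$. Therefore
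\[
q_n^-(I)\le C\nu_n^+(I)\min\{h_n,|I|\}.
\]
Since $\nu_n^+(\R)\le2\gamma_n$, the first bound follows from Lemma \ref{l:Polya}(iii).

For the second bound, fix $\tau>0$ with $m([2\tau,3\tau])>0$, and let $J=[x,x+\tau]$. The intervals $I=(s-t,s]$ with $x+\tau\le s<x+2\tau$ and $2\tau\le t\le3\tau$ all contain $J$. They form a set of $\Lambda$-measure $c:=\tau\,m([2\tau,3\tau])$, and on this set
\[
q_n(I)\ge\tfrac12P^2-\tfrac12(2R+h_n)^2\ge\tfrac12\nu_n^+(J)^2-C .
\]
Hence $\int q_n^+\,d\Lambda\ge c\big(\frac12\nu_n^+(J)^2-C\big)$. It remains to cover a unit interval by $\lceil1/\tau\rceil$ such intervals $J$, and to recall that $\rho_n\le C_U$.
\end{proof}

The linear term in \eqref{Fn} is controlled by Lemma \ref{l:pair} together with the next lemma.

\begin{lem}\label{l:ell}
$\ell_n\to-rg$ in $W^{1,1}(\Omega)$.
\end{lem}

\begin{proof}
Let $b:=\rho_*+r\mathbf 1_{(-\infty,0)}$ and $b_n:=b(\cdot/\gamma_n)$. The function $b$ is Lipschitz on $\R$, with $b'\in L^1(\R)$. On $\Omega$ we have $V*\mathbf 1_{(-\infty,0)}=g$, and so $\ell_n+rg$ is the restriction to $\Omega$ of $e_n:=V*b_n-b_n$. Since $V$ is even and has unit integral,
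\begin{align*}
e_n(x)&=\int_0^\infty V(z)\big(b_n(x+z)+b_n(x-z)-2b_n(x)\big)\,dz
=\int_0^\infty g(y)\big(b_n'(x+y)-b_n'(x-y)\big)\,dy,\\
e_n'(x)&=\int_\R V(z)\big(b_n'(x+z)-b_n'(x)\big)\,dz .
\end{align*}
The function $\theta(y):=\|b'(\cdot+y)-b'\|_1$ is bounded and tends to $0$ as $y\to0$. By scaling and dominated convergence,
\[
\|e_n\|_1+\|e_n'\|_1\le\int_0^\infty g(y)\,\theta(2y/\gamma_n)\,dy+\int_\R V(z)\,\theta(z/\gamma_n)\,dz\to0 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t}}\label{s:pf}

\subsection{Compactness}

Inserting Lemmas \ref{l:pair}, \ref{l:q} and \ref{l:ell} into \eqref{Fn}, we obtain
\begin{equation}\label{coercive}
F_n(\nu_n)\ge c\ul{\nu_n}^2-C\ul{\nu_n}-C .
\end{equation}
Thus $\sup_nF_n(\nu_n)<\infty$ implies $\sup_n\ul{\nu_n}<\infty$, and a subsequence converges vaguely to some $\nu\in\cM(\Omega)$. The total variation on open sets is lower semicontinuous, so $\ul\nu<\infty$. Moreover,
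\begin{equation}\label{plus}
\nu_n^+=\nu_n+\rho_n\vto\nu+r\cL ,
\end{equation}
which shows that $\nu\ge-r\cL$. Hence $\nu\in\cA$.

\subsection{Liminf inequality}

Let $\nu_n\vto\nu\in\cA$. We may assume that the liminf is less than $\infty$, and pass to a subsequence along which it is a limit. Then $\ul{\nu_n}$ is bounded by \eqref{coercive}. We treat the first three terms of \eqref{Fn} in turn.

The measures in \eqref{plus} are nonnegative, so $\nu_n^+(I)\to(\nu+r\cL)(I)$ whenever neither endpoint of $I$ is an atom of $\nu$. For each length $t$ this excludes only countably many $s$. Hence $q_n(I)\to\nu(I)^2$ for $\Lambda$-a.e.\ $I$. By Lemma \ref{l:q}, Fatou's lemma and Lemma \ref{l:QT},
\[
\liminf_{n\to\infty}\int q_n\,d\Lambda=\liminf_{n\to\infty}\int q_n^+\,d\Lambda\ge Q(\nu)=\|T\nu\|_2^2 .
\]
By Lemmas \ref{l:pair} and \ref{l:ell}, the second term converges to $-r\int_\Omega g\,d\nu$. The third term is nonnegative, which suffices if $\kappa=0$. If $\kappa>0$, then $r=0$ and $\nu\geq0$, and for every $\chi\in C_c(\Omega)$ with $0\le\chi\le1$,
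\[
\int_\Omega W_n\,d\nu_n^+\ge\int_\Omega\chi W_n\,d\nu_n^+\to\kappa\int_\Omega\chi\,d\nu .
\]
Taking the supremum over $\chi$ completes the proof of (ii).

\subsection{Limsup inequality}

All measures in $\cA$ and $\cA_n$ become nonnegative after adding $C_U\cL$, and the vague topology on nonnegative Radon measures on $\Omega$ is metrizable \cite[Thm.\ A2.3]{Kal}. By Lemma \ref{l:dense} and a diagonal argument, it is therefore enough to prove (iii) for a bounded density $\nu=\varphi\ge-r$ supported in some interval $[0,M]$. From here on, constants may depend on $\varphi$.

We first build a nonnegative density of mass $\gamma_n$. The functions $\zeta_n:=\max\{\varphi,-\rho_n\}$ vanish outside $[0,M]$ and converge uniformly to $\varphi$. Set
\[
f_n:=c_n(\rho_n+\zeta_n)\ge0,\qquad c_n:=\frac{\gamma_n}{\gamma_n+\int_\Omega\zeta_n}=1+O(1/\gamma_n).
\]
Then $\int_\Omega f_n=\gamma_n$ and $f_n\le C$. Since $\|\rho_n\|_2=O(\sqrt{\gamma_n})$, we have
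\begin{equation}\label{fn}
f_n-\rho_n=c_n\zeta_n+(c_n-1)\rho_n\to\varphi\qquad\text{in }L^2(\R)\text{ and in }L^\infty(\R).
\end{equation}
For $i=0,\dots,n$, let $y_i$ be the smallest $y\ge0$ with $\int_0^yf_n=ih_n$. Then $0=y_0<\dots<y_n$, so \eqref{nun} defines an element $\nu_n$ of $\cA_n$. By construction, $\nu_n^+([0,x])-\int_0^xf_n\in(0,h_n]$ for all $x\ge0$, and therefore
\begin{equation}\label{disc}
|\nu_n^+(I)-f_n(I)|\le h_n\qquad\text{for every }I .
\end{equation}
It follows that $\ul{\nu_n}\le C$. By \eqref{fn}, the distribution functions of $\nu_n^+$ converge to that of $\varphi+r\cL$, so $\nu_n\vto\varphi$.

To estimate the first term of \eqref{Fn}, write $P:=\nu_n^+(I)$, $R:=\rho_n(I)$ and $Z:=f_n(I)\le C|I|$. By \eqref{disc}, we can bound the same quantity in two ways:
\begin{align*}
q_n(I)-(Z-R)^2&=(P-Z)(P+Z-2R)-h_nP\le h_n(P+Z+2R),\\
q_n(I)-(Z-R)^2&=P(P-h_n)-Z^2+2R(Z-P)\le Z(P+2R).
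\end{align*}
Hence $q_n(I)\le(Z-R)^2+C(P+Z+R)\min\{h_n,|I|\}$. We integrate this inequality and apply Lemma \ref{l:Polya}(iii) to $\sigma=\nu_n^++f_n+\rho_n$, which has mass at most $4\gamma_n$. Together with \eqref{fn}, the continuity of $Q$ on $L^2(\R)$ and Lemma \ref{l:QT}, this gives
\[
\int q_n\,d\Lambda\le Q(f_n-\rho_n)+C\e_n\to Q(\varphi)=\|T\varphi\|_2^2 .
\]

The second term of \eqref{Fn} converges to $-r\int_\Omega g\varphi$ by Lemmas \ref{l:pair} and \ref{l:ell}. For the third term, note that $y_0=0$ and that $y_1,\dots,y_n$ lie in $\supp f_n\subset[0,M]\cup\supp\rho_n$. Since $W_n$ vanishes on $\supp\rho_n$ and $\kappa r=0$,
\[
\int_\Omega W_n\,d\nu_n^+\le\Big(\max_{[0,M]}W_n\Big)\Big(h_n+\int_0^Mf_n\Big)\to\kappa\int_0^M(\varphi+r)=\kappa\int_\Omega\varphi .
\]
The fourth term tends to $0$. Adding up, $\limsup_nF_n(\nu_n)\le F^\kappa(\varphi)$, and Theorem \ref{t} is proved. \qed

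\end{document}
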